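\documentclass[preprint,prb,aps,amsmath,amssymb]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1.}\ }{\hfill$\square$\par\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Exponential decay of ground-state magnetic correlations in the
two-dimensional strong random-anisotropy model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the square-lattice random-anisotropy model with infinite
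anisotropy and isotropically distributed $N$-component axes. For every
$N\ge3$, including the physical case $N=3$, we prove that the
disorder-averaged spin-spin correlation function of the ground state
decays exponentially, uniformly in the system size and in the boundary
conditions. Quasi-long-range order is therefore excluded. On an
$L\times L$ torus the susceptibility is bounded and the magnetization per
site lies between two positive multiples of $1/L$. For $N=3$ this behavior
had been inferred from ground-state computations with $L\le120$. For
$N\ge4$ the decay holds at all temperatures, with a rate that does not
depend on the temperature.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In an amorphous rare-earth magnet each ion has its own easy axis. Harris,
Plischke, and Zuckermann~\cite{HPZ} described this situation by the
random-anisotropy model
\begin{equation}
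{\cal H}=-\sum_{\langle xy\rangle}\vec s_x\cdot\vec s_y
-D\sum_x(\vec u_x\cdot\vec s_x)^2 ,
\end{equation}
in which the quenched axes $\vec u_x$ are independent and uniformly
distributed unit vectors. When $D\to\infty$ each spin is locked to its
axis, $\vec s_x=\sigma_x\vec u_x$ with $\sigma_x=\pm1$. What remains is the
strong random-anisotropy model (SRAM)~\cite{JK},
\begin{equation}
{\cal H}=-\sum_{\langle xy\rangle}j_{xy}\,\sigma_x\sigma_y,
\qquad j_{xy}=\vec u_x\cdot\vec u_y .
\label{eq:sram}
\end{equation}
The couplings are frustrated and correlated. The physical number of spin
components is $N=3$.

Heuristic arguments of the Imry-Ma type~\cite{IM,PPR} rule out
ferromagnetism below four dimensions. They leave room for quasi-long-range
order (QLRO), that is, for a power-law decay of the magnetic correlations,
and such a phase has been predicted at weak anisotropy~\cite{AP,Feldman};
Ref.~\cite{DFH} reviews the subject. Numerical work on the SRAM points
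instead to an Ising spin glass without magnetic order~\cite{BM,PPV}. At
zero temperature Liers, Lukic, Marinari, Pelissetto, and
Vicari~\cite{LLMPV} computed exact ground states for $N=3$. They obtained
stiffness exponents compatible with those of the Edwards-Anderson model.
On square lattices with $L\le120$ they also found a magnetization
$m\propto1/L$, a bounded susceptibility, and correlations that decay
exponentially over about two lattice spacings.

To our knowledge, no published theorem covers these magnetic properties.
The Mermin-Wagner argument~\cite{Mermin} needs a positive temperature and
an invariant Hamiltonian, while here the axes break the symmetry in every
sample. The rigorous versions of the Imry-Ma argument~\cite{AW,DHP} control
the observable conjugate to the disorder. For a random anisotropy this
observable is even in $\vec s_x$, and in any case the known bounds are too
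weak to exclude QLRO. Polyakov's prediction~\cite{Polyakov} of exponential
decay in the pure two-dimensional $O(N)$ ferromagnet, $N\ge3$, has recently
been proved at every positive temperature~\cite{OpenAI,DHY,Li}, and
Ref.~\cite{Oshikawa} gives a bound $\exp(-c\log^2r)$ for the $RP^2$ model.
These theorems concern thermal fluctuations in invariant models and do not
apply to the ground state of Eq.~(\ref{eq:sram}).

Here we prove that in two dimensions the ground-state magnetic correlations
of the SRAM decay exponentially for every $N\ge3$. We also prove that the
exponent in $m\propto1/L$ is exact. The proof is not perturbative and makes
no assumption about the spin-glass phase. It does not address the
stiffness exponent or three dimensions.

The idea is to keep the ground state fixed and move the axes. The Ising
variables depend on the axes only through the couplings, so it suffices to
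show that the couplings say almost nothing about the relative orientation
of distant axes. Questions of this kind, with noisy data, are studied under
the name of group synchronization~\cite{AMMSS}. Our data are noiseless, and
for $N=3$ there is an obstruction: each site has two degrees of freedom and
two couplings, which leaves no freedom in the bulk. We remove it by
noticing that at $T=0$ the values of a positive fraction of the couplings
are irrelevant. Once these are erased, slowly varying rotations of the axes
can be corrected locally so as to preserve all the other couplings. We then
use the fact that rotations do not commute. This is Polyakov's mechanism,
and it is also the basis of Ref.~\cite{OpenAI}. We borrow the logarithmic
rotation profile from Ref.~\cite{MS}, and the device of rotating
exceptional clusters rigidly from Ref.~\cite{ISV}.

Section~\ref{sec:def} fixes the notation, and Sec.~\ref{sec:res} states and
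proves the results. The erasure is described in Sec.~\ref{sec:erase} and
the local rotations in Sec.~\ref{sec:rot}. Section~\ref{sec:poly} gives a
decay faster than any power, which Sec.~\ref{sec:exp} improves to an
exponential one. The magnetic observables are treated in
Sec.~\ref{sec:mag}, and Sec.~\ref{sec:concl} concludes.

\section{Definitions}
\label{sec:def}

The axes $\vec u_x$, $x\in\Z^2$, are independent and uniform on $S^{N-1}$.
We write $\E$ for the disorder average, including the auxiliary randomness
introduced below. The bracket $\langle\cdot\rangle$ is the Gibbs average
over $\sigma$ at temperature $T$; at $T=0$ it is the uniform average over
the ground states. Lattice distances and diameters refer to the maximum
norm. Unless stated otherwise, the positive constants $C$ and $c$ depend
only on $N$ and may change from line to line.

We allow general boundary conditions. A system on a finite subset of $\Z^2$
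is called {\em regular up to distance $r$} if it contains all sites with
$|x|\le r$ and its Hamiltonian has the form
\begin{equation}
{\cal H}=-\sum_{\langle xy\rangle:\ \min(|x|,|y|)<r}
\epsilon_{xy}\,j_{xy}\,\sigma_x\sigma_y+{\cal H}' .
\label{eq:regular}
\end{equation}
Here $\epsilon_{xy}=\pm1$ are deterministic signs, and ${\cal H}'$ is any
measurable real function of the variables $\sigma_y,\vec u_y$ with
$|y|\ge r$. This includes free and fixed boundary conditions. It also
includes a periodic or antiperiodic $L\times L$ torus, centered at any of
its sites, provided $2r+1\le L$.

On the torus we set $V=L^2$, $\vec M=\sum_x\vec s_x$, and
\begin{equation}
G(x,y)=\E\langle\vec s_x\cdot\vec s_y\rangle,\qquad
m=\frac1V\,\E\langle|\vec M|\rangle,\qquad
\chi=\frac1V\,\E\langle|\vec M|^2\rangle .
\end{equation}
In Ref.~\cite{LLMPV}, $m^2$ is subtracted from $G$. By
Theorem~\ref{thm:torus} below, this changes $G$ by $O(1/V)$ and $\chi$ by a
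bounded amount.

\section{Results}
\label{sec:res}

\begin{theorem}
\label{thm:main}
Let $N=3$ and $T=0$, or $N\ge4$ and $T\ge0$. There are $C,\xi<\infty$,
depending only on $N$, with the following property. For every system that
is regular up to distance $r$, and every measurable function $\Phi$ of all
the $\sigma_x$ and of the $\vec u_y$ with $|y|\ge r$ such that
$|\Phi|\le1$,
\begin{equation}
\big|\E\big[\vec u_0\,\langle\Phi\rangle\big]\big|\le Ce^{-r/\xi}.
\end{equation}
\end{theorem}

For example, $\Phi=\sigma_0$ shows that the magnetization $\E\langle\vec
s_0\rangle$ induced by any boundary condition is exponentially small.

\begin{theorem}
\label{thm:torus}
Let $N\ge3$ and $T=0$. On the periodic or antiperiodic torus with $L\ge5$,
\begin{equation}
|G(x,y)|\le Ce^{-|x-y|/\xi},\qquad c\le\chi\le C,\qquad
\frac cL\le m\le\frac CL .
\end{equation}
For $N\ge4$ the three upper bounds hold for all $T\ge0$.
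\end{theorem}

\subsection{Erasing couplings}
\label{sec:erase}

We say that a link $xy$ is {\em dominant at $x$} if
\begin{equation}
j_{xy}>\sum_{z\sim x,\ z\ne y}|j_{xz}| ,
\end{equation}
where $z\sim x$ means that $z$ is a nearest neighbor of $x$.

\begin{lemma}
\label{lem:dom}
In the system (\ref{eq:regular}), let $K$ be a set of links, each dominant
at an endpoint $x$ with $|x|<r$. The ground states are the configurations
that minimize ${\cal H}$ with the terms of $K$ deleted, subject to
$\sigma_x\sigma_y=\epsilon_{xy}$ for all $xy\in K$.
\end{lemma}

\begin{pf}
If $xy$ is dominant at $x$ and $\sigma_x\sigma_y\ne\epsilon_{xy}$, flipping
$\sigma_x$ lowers the energy. Hence all ground states obey the constraints.
On the constrained set the deleted terms are constant.
\end{pf}

Let $Q=\{0,\dots,\ell-1\}^2$, and let $E(Q)$ be the set of links with at
least one endpoint in $Q$. These links form $\ell$ rows and $\ell$ columns,
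of $\ell+1$ links each. For $N=3$ every subset $K\subset E(Q)$ is called
{\em allowed}. For $N\ge4$ only $K=\emptyset$ is allowed.

For allowed $K$, let $\cU_K$ be the set of configurations of the axes on
$Q$ and on its neighboring sites for which
\begin{itemize}
\item[(a)] each link of $K$ is dominant at an endpoint in $Q$;
\item[(b)] the differential of $(j_{xy})_{xy\in E(Q)\setminus K}$ with
respect to $(\vec u_x)_{x\in Q}$ is surjective.
\end{itemize}
The set $\cU_K$ is open and $O(N)$ invariant. Condition (b) says that any
small change of the couplings outside $K$ can be undone by moving the axes
in $Q$.

\begin{lemma}
\label{lem:flex}
For every $\delta>0$ there is $\ell\ge2$ such that
$\Prob(\bigcup_K\cU_K)>1-\delta$.
\end{lemma}

\begin{pf}
Condition (b) fails exactly when there are numbers $\tau_{xy}$, $xy\in
E(Q)$, which vanish on $K$ but not everywhere, such that
\begin{equation}
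\sum_{y\sim x}\tau_{xy}\vec u_y\ \text{ is parallel to }\ \vec u_x
\qquad\text{for all }x\in Q .
\label{eq:stress}
\end{equation}
The failure set is the zero set of a Gram determinant, which is a real
analytic function on a connected product of spheres. Therefore (b) holds
almost surely as soon as it holds for one configuration.

We try $\vec u_x=\vec v_x/|\vec v_x|$, where the first three components of
$\vec v_x$ are $(x_1,x_2,1)$. This is the standard correspondence between
planar and spherical frameworks~\cite{Izmestiev}. Put
$\tau'_{xy}=\tau_{xy}/(|\vec v_x||\vec v_y|)$. By Eq.~(\ref{eq:stress}),
$\sum_y\tau'_{xy}\vec v_y$ is a multiple of $\vec v_x$, and the third
component shows that the factor is $\sum_y\tau'_{xy}$. Thus
\begin{equation}
\sum_{y\sim x}\tau'_{xy}(\vec v_y-\vec v_x)=0\qquad(x\in Q).
\label{eq:flat}
\end{equation}
The first two components say that $\tau'$ takes a constant value $a(x_2)$
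along each row and a constant value $b(x_1)$ along each column.

For $N\ge4$ we choose $x_1^3+3x_1^2x_2+x_2^2$ as the fourth component of
$\vec v_x$, and set any further components to zero. The fourth component of
Eq.~(\ref{eq:flat}) reads $6(x_1+x_2)a(x_2)+2b(x_1)=0$. Comparing $x_1=0$
with $x_1=1$ shows that $a$ is constant. Comparing $x_2=0$ with $x_2=1$
then gives $a=0$, and so $b=0$. Hence $\cU_\emptyset$ has probability one.

For $N=3$, $\tau'$ must vanish if $K$ contains a link of every row and of
every column, so (b) holds almost surely for each such $K$. Given $\vec
u_x$, the four couplings at $x$ are independent and uniform on $[-1,1]$. A
given link is therefore dominant at $x$ with probability $1/48$. Each row
or column contains $\lfloor\ell/3\rfloor$ sites of $Q$ that are three steps
apart, and for these sites the events are independent. The probability that
some row or column has no link dominant at a site of $Q$ is thus at most
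$2\ell(47/48)^{\lfloor\ell/3\rfloor}$, which tends to zero.
\end{pf}

Fix $\delta=(4e)^{-18}$ and a corresponding $\ell$. We choose smooth,
nonnegative, $O(N)$-invariant functions $\psi_K$, with compact support in
$\cU_K$, such that $\E[(1+\sum_K\psi_K^4)^{-1}]\le\delta$. To obtain them,
take bump functions that are positive on large compact subsets of the
$\cU_K$, average them over $O(N)$, and multiply by a large constant.

Tile the lattice with the blocks $Q_i=Q+\ell i$, $i\in\Z^2$. Given the
axes, each block independently receives a {\em label} $\omega_i$. The label
is either an allowed set $K$, translated to $Q_i$, or the symbol $*$, with
probabilities
\begin{equation}
p_i(K|u)=\frac{\psi_K^4}{1+\sum_{K'}\psi_{K'}^4},\qquad
p_i(*|u)=\frac1{1+\sum_{K'}\psi_{K'}^4}.
\label{eq:labels}
\end{equation}
The functions $\psi$ are evaluated on the axes in and next to $Q_i$. A
block with label $*$ is {\em bad}, and the others are {\em good}. A link is
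{\em erased} if it belongs to some label. The labels are a tool of the
proof and do not change the model.

Up to the proof of Theorem~\ref{thm:main}, all distances are measured on
the lattice of block indices. We write $B(i,r)$ for the ball of radius $r$
and $B_r=B(0,r)$. Three notions will be used throughout.

{\em Support.} A random variable is supported in a finite set $\cD$ of
blocks if it is a function of the axes in these blocks and of the labels
$\omega_i$ with $B(i,1)\subset\cD$. Variables with disjoint supports are
independent, because $\omega_i$ can be generated from the axes in $B(i,1)$
and an independent random number attached to $i$.

{\em Covariance.} Let $SO(3)$ act on the first three components of all the
axes. An $\mathbb R^3$-valued variable $Y$ is covariant if
$Y(Ou,\omega)=OY(u,\omega)$ for all $O\in SO(3)$. The joint law of axes and
labels is invariant, so an integrable covariant variable has mean zero.
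Covariance is preserved by cross products and by multiplication by
functions of the labels.

{\em Equivalence.} For a finite set $\Omega$ of blocks, let $\cF_\Omega$ be
the $\sigma$-algebra generated by all labels, the values of all couplings
that are not erased, and all axes outside the blocks of $\Omega$. For
integrable $Y,Y'$ we write
\begin{equation}
Y\equiv_\Omega Y'\quad\Longleftrightarrow\quad\E[Y-Y'|\cF_\Omega]=0 .
\end{equation}
An equivalence remains true when $\Omega$ is enlarged. It may also be
multiplied by any $\cF_\Omega$-measurable variable, provided the products
are integrable. Examples of such variables are functions of the labels and
variables supported outside $\Omega$.

Finally, a {\em bond} is a pair $b=(i,k)$ of blocks with $k-i=(1,0)$ or
$(0,1)$. We call $i$ its {\em tail} and put $\nabla_bf=f(k)-f(i)$. The bond
is {\em frozen} if its tail is bad. The {\em cluster} $\cC(i)$ is the set
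of blocks joined to $i$ by frozen bonds. A self-avoiding path of $n$ bonds
has at least $n/2$ distinct tails. At least $n/18$ of them are congruent
modulo $3$ in both coordinates, and these have independent labels. Hence
\begin{equation}
\Prob(\text{a self-avoiding frozen path of $n$ bonds starts at }i)
\le4^n\delta^{n/18}=e^{-n}.
\label{eq:perc}
\end{equation}

\subsection{Local rotations}
\label{sec:rot}

For $a=1,2,3$, let $\cL^a_i$ be the vector field that rotates all axes in
$Q_i$ about the basis vector $\vec e_a$ of $\mathbb R^3$. Consider a bond
$b=(i,k)$ with $\omega_i=K$. By condition (b) there is a vector field
$\Gamma^a_b$, moving only the axes in $Q_i$, such that
\begin{equation}
\Gamma^a_b\,j_{xy}=-\cL^a_k\,j_{xy}\qquad\text{for }xy\in E(Q_i)\setminus K .
\label{eq:corr}
\end{equation}
We take the solution of minimal norm. It is smooth on $\cU_K$, depends only
on the axes in and next to $Q_i$, and transforms under $SO(3)$ as $\cL^a_k$
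does. If $i$ is bad we set $\Gamma^a_b=0$.

Let $f$ be a finitely supported function on the blocks that is constant on
clusters, and define
\begin{equation}
X^a_f=\sum_if(i)\,\cL^a_i+\sum_b(\nabla_bf)\,\Gamma^a_b .
\end{equation}
This field preserves every coupling that is not erased. Indeed, the first
sum does not change a coupling inside a block. It changes a coupling across
the bond $b=(i,k)$ at the rate $(\nabla_bf)\cL^a_kj_{xy}$. This rate
vanishes if $b$ is frozen, and is otherwise cancelled by the term
$\Gamma^a_b$. By Eq.~(\ref{eq:corr}), $\Gamma^a_b$ changes no other
unerased coupling.

Fix the labels in a large finite region. The weight of the axes with
respect to the uniform measure is then $p=\prod_ip_i(\omega_i|u)$. The
fields $\cL^a_i$ have zero divergence, and the invariance of $p_i$ gives
\begin{equation}
\sum_kf(k)\cL^a_k\log p_i=\sum_{k\sim i}[f(k)-f(i)]\,\cL^a_k\log p_i .
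\end{equation}
It follows that
\begin{equation}
S^a_f:=-\dv X^a_f-X^a_f\log p=\sum_b(\nabla_bf)\,I^a_b ,
\label{eq:score}
\end{equation}
where the {\em current} of the bond $b=(i,k)$ is
\begin{equation}
I^a_b=-\dv\Gamma^a_b-\sum_{n=i\ {\rm or}\ n\sim i}\Gamma^a_b\log p_n
-\cL^a_k\log p_i+\cL^a_i\log p_k .
\end{equation}
The vector $I_b=(I^1_b,I^2_b,I^3_b)$ is covariant and supported in
$B(i,2)$. Moreover
\begin{equation}
\E|I_b|^4\le C .
\label{eq:four}
\end{equation}
This holds because $\Gamma^a_b$ and its divergence are bounded on the
support of $\psi_K$, while the fourth powers in Eq.~(\ref{eq:labels}) make
$p_i|\nabla_u\log p_i|^4$ bounded.

\begin{lemma}
\label{lem:ward}
Let $Y$ be integrable, covariant, and supported in $\cD$. Let the event
$\cE$ and the function $f:\Z^2\to[0,1]$ be determined by finitely many
labels. Assume that on $\cE$ the function $f$ is constant on clusters,
equals $1$ within distance $3$ of $\cD$, and vanishes at every $i$ with
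$B(i,1)\not\subset\Omega$. Then
\begin{equation}
\one_\cE\,Y\equiv_\Omega\tfrac12\,\one_\cE\,Y\times S_f .
\label{eq:ward}
\end{equation}
\end{lemma}

\begin{pf}
Suppose first that $Y$ is smooth in the axes. Let $F$ be a smooth function
of finitely many of the generators of $\cF_\Omega$. Fix all labels that
occur, in such a way that $\cE$ holds. Where $p>0$ we have $X^a_fF=0$,
because $X^a_f$ preserves the unerased couplings and moves no axis outside
$\Omega$. On the blocks of $\cD$ the field is a rigid rotation, so
covariance gives $X^a_fY=\vec e_a\times Y$.

The field $pX^a_f$ is smooth on the whole product of spheres, since each
$\psi_K$ has compact support in $\cU_K$. We integrate by parts and sum over
the labels, obtaining
\begin{equation}
\E[\one_\cE F\,\vec e_a\times Y]=\E[\one_\cE F\,S^a_f\,Y].
\end{equation}
Take the cross product with $\vec e_a$ and sum over $a$. Since
$\sum_a\vec e_a\times(\vec e_a\times Y)=-2Y$, we find
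$\E[\one_\cE FY]=\frac12\E[\one_\cE F\,Y\times S_f]$. The monotone class
theorem extends this to all bounded $\cF_\Omega$-measurable $F$.

A general $Y$ is an $L^1$ limit of smooth variables supported in $\cD$, and
these can be made covariant by averaging over $SO(3)$. Only finitely many
currents contribute to $\one_\cE S_f$. Their coefficients are bounded and
their supports are disjoint from $\cD$. By independence, both sides of
Eq.~(\ref{eq:ward}) converge in $L^1$.
\end{pf}

The currents are themselves covariant, so Lemma~\ref{lem:ward} can be
applied to them as well. This is where the non-Abelian symmetry enters: for
$SO(2)$ the currents would be invariant.

\subsection{Decay faster than any power}
\label{sec:poly}

For $h:\Z^2\to[0,1]$, put $h^*(i)=\sup_{\cC(i)}h$. This function is
constant on clusters. For $b=(i,k)$, let $\rho_b$ be the largest distance
from $i$ to a block of $\cC(i)\cup\cC(k)$. By Eq.~(\ref{eq:perc}),
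$\Prob(\rho_b>t)\le2e^{-t}$ for integer $t\ge0$. The variable
$\one_{\{\rho_b\le t\}}\nabla_bh^*$ is supported in $B(i,t+2)$.

Given an integer $w\ge2$, divide the block lattice into the cells
$P_\alpha=w\alpha+\{0,\dots,w-1\}^2$, $\alpha\in\Z^2$, and define
\begin{equation}
A_\alpha(h)=\sum_{b:\ {\rm tail}\in P_\alpha}
\one_{\{\rho_b\le w\}}(\nabla_bh^*)\,I_b .
\end{equation}
This variable is covariant and supported in the cells $P_\beta$ with
$|\beta-\alpha|\le2$. Two such variables therefore have disjoint supports
when their cell indices are at distance $5$ or more.

\begin{lemma}
\label{lem:cell}
If $h$ has Lipschitz constant $\lambda$ within distance $w$ of $P_\alpha$,
then $\E|A_\alpha(h)|^2\le C\lambda^2w^2$.
\end{lemma}

\begin{pf}
Denote the summands by $U_b$, and put $U^t_b=U_b\one_{\{\rho_b\le t\}}$. We
have $|U_b|\le2\lambda\rho_b|I_b|$. H\"older's inequality and
Eq.~(\ref{eq:four}) give $\|U_b\|_2\le C\lambda$ and
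$\|U_b-U^t_b\|_2\le C\lambda e^{-t/8}$. Suppose that the tails of $b$ and
$b'$ are at distance $n\ge5$, and take $t=\lfloor(n-5)/2\rfloor$. Then
$U^t_b$ and $U^t_{b'}$ are independent and have mean zero. Hence $|\E\,
U_b\cdot U_{b'}|\le C\lambda^2e^{-n/16}$, a bound that also holds for
$n<5$. Summing over $b$ and $b'$ proves the lemma.
\end{pf}

\begin{proposition}
\label{prop:seed}
Let $r$ be a sufficiently large integer, and let $Y$ be integrable,
covariant, and supported in $B_r$. There is a covariant $Y'$, supported in
$B_{10r}$, such that
\begin{equation}
Y\equiv_{B_{10r}}Y',\qquad\E|Y'|\le C(\log r)^{-1/2}\,\E|Y| .
\end{equation}
\end{proposition}

\begin{pf}
Set $w=\lfloor\sqrt r\rfloor$. Let $\cE$ be the event that $\rho_b\le w$
for all bonds with tail in $2r\le|i|\le8r$. Then
$\Prob(\cE^c)\le Cr^2e^{-w}$.

{\em Profiles.} Let $h(i)$ equal $1$ for $|i|\le4r$ and $0$ for $|i|\ge6r$,
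and let it be linear in $|i|$ in between. Put $A_\alpha=A_\alpha(h)$. This
variable vanishes unless $4r-2w\le|w\alpha|\le6r+2w$, and from now on
$\alpha$ is restricted to this range. Lemma~\ref{lem:cell} gives
\begin{equation}
\sum_\alpha\E|A_\alpha|^2\le C\,\frac{r^2}{w^2}\,\frac{w^2}{r^2}=C .
\label{eq:outer}
\end{equation}
For each $\alpha$, let $h_\alpha(i)$ equal $1$ for $|i-w\alpha|\le20w$ and
$0$ for $|i-w\alpha|\ge r$. In between, let
\begin{equation}
h_\alpha(i)=\frac{\log(r/|i-w\alpha|)}{\log(r/20w)} .
\end{equation}
Put $A'_{\alpha\beta}=A_\beta(h_\alpha)$. This variable vanishes unless
$18\le|\beta-\alpha|\le r/w+2$. Within distance $w$ of such a cell
$P_\beta$, the Lipschitz constant of $h_\alpha$ is at most
$C/(w|\beta-\alpha|\log r)$. Hence
\begin{equation}
\sum_\beta\E|A'_{\alpha\beta}|^2\le\frac C{\log^2r}
\sum_{1\le|\beta-\alpha|\le r}\frac1{|\beta-\alpha|^2}\le\frac C{\log r}.
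\label{eq:inner}
\end{equation}

{\em Two applications of Lemma~\ref{lem:ward}.} All these profiles vary
only in the ring $3r-2w\le|i|\le7r+2w$. If $\nabla_bh^*\ne0$ for $b=(i,k)$,
then $h$ varies along some bond of $\cC(i)\cup\cC(k)$. On $\cE$ this places
$i$ within distance $w+1$ of the ring, so that $\rho_b\le w$. Likewise, on
$\cE$ the function $h^*$ vanishes at distance greater than $2w$ from the
support of $h$. The same statements hold for each $h_\alpha$. Consequently
\begin{equation}
S_{h^*}=\sum_\alpha A_\alpha,\qquad
S_{h^*_\alpha}=\sum_\beta A'_{\alpha\beta}\qquad\text{on }\cE .
\end{equation}
Lemma~\ref{lem:ward} now gives
\begin{equation}
\one_\cE Y\equiv_{B_{10r}}\tfrac12\one_\cE\sum_\alpha Y\times A_\alpha,
\qquad
\one_\cE A_\alpha\equiv_{\Omega_\alpha}
\tfrac12\one_\cE\sum_\beta A_\alpha\times A'_{\alpha\beta},
\end{equation}
where $\Omega_\alpha=B(w\alpha,r+2w+1)\subset B_{10r}\setminus B_r$. Since
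$Y$ is $\cF_{\Omega_\alpha}$-measurable, the second relation may be
inserted into the first. We obtain $Y\equiv_{B_{10r}}Y'$ with
\begin{equation}
Y'=\one_{\cE^c}Y+\tfrac14\one_\cE\,Y\times Z,\qquad
Z=\sum_{\alpha,\beta}A_\alpha\times A'_{\alpha\beta}.
\end{equation}
Both $\cE$ and $Z$ are supported in $B_{10r}\setminus B_r$, so they are
independent of $Y$.

{\em The size of $Z$.} Consider the expectation of the scalar product of
the terms $(\alpha,\beta)$ and $(\alpha',\beta')$ of $Z$. It vanishes if
one of the four cell indices is at distance at least $5$ from the other
three, because the corresponding factor has mean zero and is independent of
the rest. Since $|\alpha-\beta|$ and $|\alpha'-\beta'|$ are at least $18$,
a nonzero value requires one of $\alpha',\beta'$ to be within distance $4$
of $\alpha$, and the other to be within distance $4$ of $\beta$. Each term
is thus correlated with at most $2\cdot81^2$ terms. The two factors of a
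single term are independent, so Eqs.~(\ref{eq:outer}) and (\ref{eq:inner})
give
\begin{equation}
\E|Z|^2\le C\sum_{\alpha,\beta}\E|A_\alpha|^2\,\E|A'_{\alpha\beta}|^2
\le\frac C{\log r}.
\end{equation}
Finally, $\E|Y'|\le[\Prob(\cE^c)+\E|Z|]\,\E|Y|$.
\end{pf}

Choose $r_0\ge2$ so that the factor $C(\log r)^{-1/2}$ is at most
$10^{-12}$ for all $r\ge r_0$. Apply Proposition~\ref{prop:seed} to a
current, successively at the scales $r_0,10r_0,100r_0,\dots$ around its
tail $i$. For every integer $R\ge2$ this gives a covariant variable
$I_b^{(R)}$, supported in $B(i,R)$, with
\begin{equation}
I_b\equiv_{B(i,R)}I_b^{(R)},\qquad\E|I_b^{(R)}|\le C_1R^{-12}.
\label{eq:seed}
\end{equation}
For $R<10r_0$ we simply take $I_b^{(R)}=I_b$. The constant $C_1$ depends
only on $N$. Any other power could be obtained in the same way, but this
one is enough.

\subsection{Exponential decay}
\label{sec:exp}

We now improve Eq.~(\ref{eq:seed}) by induction on the domain. A {\em term}
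is a pair $(Y,\cD)$, where $Y$ is integrable, covariant, and supported in
$\cD$. Its {\em weight} is $W(\diam\cD)\,\E|Y|$, with
\begin{equation}
W(q)=q^{12}e^{\mu\varphi(q)},\qquad\varphi(q)=q+q^{3/4},\qquad\mu=1/q_0 .
\end{equation}
The large integer $q_0$ is chosen below. The power $q^{12}$ will pay for
the number of terms, and the concave part of $\varphi$ will pay for the
gaps between their supports.

A term with $\cD\subset\Omega$ is {\em terminal in $\Omega$} if
$\dist(\cD,\Omega^c)\le\sqrt{\diam\cD}$. An {\em expansion} of $(Y,\cD)$ in
$\Omega$ is a relation
\begin{equation}
Y\equiv_\Omega\sum_\nu c_\nu Y_\nu
\end{equation}
with finitely many summands and the following properties. The $c_\nu$ are
functions of the labels with $|c_\nu|\le1$. The terms $(Y_\nu,\cD_\nu)$ are
terminal in $\Omega$ and satisfy $\cD\subset\cD_\nu\subset\Omega$. The
weight of an expansion is the sum of the weights of its terms.

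\begin{proposition}
\label{prop:boot}
Let $\kappa=2^{12}e^4C_1$. If $q_0$ is large enough, depending only on $N$,
the following statements hold for every finite $\Omega$.
\begin{itemize}
\item[(i)] A term $(Y,\cD)$ with $\cD\subset\Omega$ and $\diam\cD\ge q_0$
has an expansion in $\Omega$ whose weight is at most its own.
\item[(ii)] If $b$ has tail $i$ and $B(i,2)\subset\Omega$, then
$(I_b,B(i,2))$ has an expansion in $\Omega$ of weight at most $\kappa$.
\end{itemize}
\end{proposition}

\begin{pf}
We use induction on the number of blocks in $\Omega$. Both statements are
vacuous for $\Omega=\emptyset$. We show that (i) for $\Omega$ implies (ii)
for $\Omega$, and then that (ii) for all smaller sets implies (i) for
$\Omega$.

{\em Statement (ii).} Let $R$ be the largest integer with $R\le q_0$ and
$B(i,R)\subset\Omega$. By Eq.~(\ref{eq:seed}), $I_b$ is equivalent to
$I_b^{(R)}$. Since $\mu\varphi(2R)\le4$, the term $(I_b^{(R)},B(i,R))$ has
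weight at most $(2R)^{12}e^4C_1R^{-12}=\kappa$. If $R<q_0$ this term is
terminal. If $R=q_0$ we apply (i) to it.

{\em Statement (i).} If the term is terminal there is nothing to prove.
Otherwise put $q=\diam\cD$, so that $\dist(\cD,\Omega^c)>\sqrt q$. We shall
replace $Y$ by a finite combination of terms whose supports lie in $\Omega$
and strictly contain $\cD$, without increasing the total weight. The
coefficients will be functions of the labels bounded by $1$. Since $\Omega$
is finite, downward induction on the size of $\cD$ then proves (i).

Let $g=\lfloor q^{1/4}\rfloor$ and $d(i)=\dist(i,\cD)$. Taking $q_0$ large,
we may assume $g\ge3$, $4g\le\sqrt q$, and $\mu\le1/16$. Let $\cE$ be the
event that no frozen path inside the shell $g\le d\le2g$ joins $d=g$ to
$d=2g$. This event is supported in $\{g-1\le d\le2g+1\}$, so it is
independent of $Y$. By Eq.~(\ref{eq:perc}), $\Prob(\cE^c)\le4q^2e^{-g}$.

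Let $f$ be the indicator of the union of the clusters that meet $\{d\le
g\}$. On $\cE$ it vanishes for $d\ge2g$, and $\nabla_bf\ne0$ only if the
tail of $b$ is in the shell. There are at most $8q^2$ such bonds. Summing
over them, Lemma~\ref{lem:ward} gives
\begin{equation}
Y\equiv_\Omega\one_{\cE^c}Y
+\sum_b\tfrac12\one_\cE(\nabla_bf)\;Y\times I_b .
\label{eq:step}
\end{equation}

The first summand is supported in $\{d\le2g+1\}$, whose diameter is at most
$q+4g+2\le2q$. Its weight is therefore at most
\begin{equation}
2^{12}e^{\mu(8g+4)}\,4q^2e^{-g}\,W(q)\,\E|Y|\le\tfrac12W(q)\,\E|Y|
\label{eq:half}
\end{equation}
when $q_0$ is large.

Next consider a bond $b$ with tail $i$ in the shell. We have
$B(i,2)\subset\Omega\setminus\cD$. By (ii), $I_b$ has an expansion
$\sum_\nu c_\nu Y_\nu$ in $\Omega\setminus\cD$, of weight at most $\kappa$.
Since $Y$ is $\cF_{\Omega\setminus\cD}$-measurable,
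\begin{equation}
Y\times I_b\equiv_\Omega\sum_\nu c_\nu\,Y\times Y_\nu .
\label{eq:insert}
\end{equation}
The variable $Y\times Y_\nu$ is covariant and supported in
$\cD\cup\cD_\nu$. By independence, $\E|Y\times Y_\nu|\le\E|Y|\,\E|Y_\nu|$.

To estimate its weight, put
\begin{equation}
q'=\diam\cD_\nu,\quad\Delta=\dist(\cD,\cD_\nu),\quad
t=\min(q,q'),\quad\bar q=\max(q,q').
\end{equation}
We claim that
\begin{equation}
t\ge q^{1/4}/3,\qquad\Delta\le4\sqrt t .
\label{eq:geom}
\end{equation}
The set $\cD_\nu$ contains $i$, which is at distance at least $g$ from
$\cD\cup\Omega^c$. Being terminal, $\cD_\nu$ comes within $\sqrt{q'}$ of
$\cD\cup\Omega^c$. Thus $g\le q'+\sqrt{q'}\le2q'$, which gives the first
inequality. For the second, note that $\Delta\le2g\le\sqrt q$. If $\cD_\nu$
comes within $\sqrt{q'}$ of $\cD$, we also have $\Delta\le\sqrt{q'}$. If
not, it comes within $\sqrt{q'}$ of $\Omega^c$, and then
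\begin{equation}
\sqrt q<2g+q'+\sqrt{q'}\le\tfrac12\sqrt q+2q' .
\end{equation}
In this case $q'>\sqrt q/4$, so $\Delta\le2q^{1/4}\le4\sqrt{q'}$. This
proves Eq.~(\ref{eq:geom}).

The diameter $q''$ of $\cD\cup\cD_\nu$ is at most $\bar q+t+\Delta\le3\bar
q$. By concavity,
\begin{equation}
(\bar q+t+\Delta)^{3/4}\le\bar q^{3/4}+\tfrac34\bar q^{-1/4}(t+\Delta)
\le\bar q^{3/4}+\tfrac34t^{3/4}+\Delta .
\end{equation}
Together with Eq.~(\ref{eq:geom}) this yields, for $q_0$ large,
\begin{equation}
\varphi(q'')\le\varphi(q)+\varphi(q')-\tfrac14t^{3/4}+8\sqrt t
\le\varphi(q)+\varphi(q').
\end{equation}
Consequently
\begin{equation}
W(q'')\le(3/t)^{12}\,W(q)W(q')\le9^{12}q^{-3}\,W(q)W(q').
\end{equation}
After inserting Eq.~(\ref{eq:insert}), the sum over $b$ in
Eq.~(\ref{eq:step}) has total weight at most
\begin{equation}
8q^2\cdot9^{12}q^{-3}\,\kappa\,W(q)\,\E|Y|\le\tfrac12W(q)\,\E|Y| .
\end{equation}
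The last inequality holds for $q_0$ large, because $\kappa$ does not depend
on $q_0$. Adding Eq.~(\ref{eq:half}) completes the proof.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
Let $n=\lfloor r/\ell\rfloor-2$. By increasing $C$ we may assume $n\ge
q_0$. Let $Y$ consist of the first three components of $\vec u_0$. Apply
Proposition~\ref{prop:boot}(i) to $(Y,B_{q_0})$ in $\Omega=B_n$. The
support of each terminal term contains the origin, so its diameter $q$
satisfies $n\le q+\sqrt q\le2q$. Hence
\begin{equation}
\E\big|\E[Y|\cF_{B_n}]\big|\le\sum_\nu\E|Y_\nu|
\le\frac{W(2q_0)}{W(n/2)}\le Ce^{-\mu n/2}.
\label{eq:cond}
\end{equation}
The construction of the labels is $O(N)$ invariant, so the same bound holds
for any three components of $\vec u_0$.

It remains to check that $\langle\Phi\rangle$ is $\cF_{B_n}$-measurable.
All sites in the blocks of $B_{n+1}$ satisfy $|x|<r$. For $N\ge4$ no link
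is erased, so the whole Hamiltonian is measurable, and the claim holds at
every temperature. For $N=3$ and $T=0$, apply Lemma~\ref{lem:dom} to the
links erased by the labels in $B_{n+1}$. These include every erased link
that touches a block of $B_n$. Each remaining term of ${\cal H}$ involves
either an unerased coupling or only axes outside the blocks of $B_n$. The
set of ground states is therefore measurable, and so is
$\langle\Phi\rangle$.

Equation~(\ref{eq:cond}) now gives the theorem, with $\xi=2\ell q_0$.
\end{pf}

\subsection{Magnetic behavior}
\label{sec:mag}

We finally prove Theorem~\ref{thm:torus}. Distances are again those between
sites, now on the torus.

{\em Upper bounds.} Center the torus at $x\ne y$, and apply
Theorem~\ref{thm:main} with $r=\min(|x-y|,\lfloor(L-1)/2\rfloor)\ge|x-y|-1$
and $\Phi=\sigma_x\sigma_yu^a_y$. Summing over the components $a$ gives the
bound on $G$. Summing over $x$ and $y$ gives $\chi\le C$, and then
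$m\le(\chi/V)^{1/2}\le C/L$.

{\em Lower bound on $\chi$.} Choose a set $\Lambda$ of $\lfloor
L/3\rfloor^2$ sites at mutual distance at least $3$. For $x\in\Lambda$, let
$\cE_x$ be the event that each of the four links at $x$ is dominant at its
other endpoint. It has positive probability: take $\vec u_x$ and the four
neighboring axes close to $\vec e_1$, and the axes two steps away close to
$\vec e_2$. It involves no axis of $\Lambda$ other than $\vec u_x$.

Condition on the axes outside $\Lambda$, on the indicators of all the
$\cE_x$, and on $\vec u_x$ for those $x\in\Lambda$ where $\cE_x$ fails. By
the argument of Lemma~\ref{lem:dom}, these data determine the ground
states. The remaining axes are conditionally independent, and each is
uniform on a nonempty open set. For each ground state, the conditional mean
of $|\vec M|^2$ is at least the sum of the conditional variances of these
axes. Each $x\in\Lambda$ contributes on average the same positive amount,
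which does not depend on $L$. Hence $\E\langle|\vec M|^2\rangle\ge cV$.

{\em Lower bound on $m$.} Write $\E\langle|\vec M|^4\rangle$ as a sum of
terms $\E\langle(\vec s_x\cdot\vec s_y)(\vec s_z\cdot\vec s_v)\rangle$. Let
$n$ be the largest distance between one of the four sites and the set of
the other three. Theorem~\ref{thm:main}, centered at that site, bounds the
term by $Ce^{-n/\xi}$. Every site of the quadruple is within distance $n$
of another one, so there are at most $CV^2(n+1)^4$ quadruples with a given
$n$. Thus $\E\langle|\vec M|^4\rangle\le CV^2$. By H\"older's inequality,
\begin{equation}
\E\langle|\vec M|\rangle\ge
\frac{(\E\langle|\vec M|^2\rangle)^{3/2}}{(\E\langle|\vec M|^4\rangle)^{1/2}}
\ge c\sqrt V ,
\end{equation}
which is $m\ge c/L$. This completes the proof of Theorem~\ref{thm:torus}.

\section{Conclusions}
\label{sec:concl}

We have established two properties of the two-dimensional SRAM.
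\begin{itemize}
\item[(i)] At $T=0$ and for every $N\ge3$, magnetic correlations and the
magnetization induced by a boundary decay exponentially, so there is
neither ferromagnetism nor QLRO. For $N\ge4$ the same bounds hold uniformly
in the temperature.
\item[(ii)] At $T=0$ the susceptibility stays between two positive
constants and $m$ is of exact order $1/L$. For $N=3$, the behavior observed
in Ref.~\cite{LLMPV} up to $L=120$ therefore persists at all sizes.
\end{itemize}
Our bound on $\xi$ is far larger than the measured value of about two
lattice spacings, and the proof gives no estimate of the stiffness
exponent.

The Hamiltonian enters the proof of Theorem~\ref{thm:main} only through
Lemma~\ref{lem:dom} and the final measurability check. For $N\ge4$,
Eq.~(\ref{eq:cond}) therefore applies to any quantity that depends on the
axes near the origin only through their nearest-neighbor scalar products.

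Three cases are not covered. For $N=3$ and $T>0$, the Gibbs state depends
on the values of the dominant couplings, so they cannot be erased. For
$N=2$ the rotation group is Abelian and the currents are not covariant
vectors. On the cubic lattice the sum corresponding to Eq.~(\ref{eq:inner})
does not tend to zero, and for $N=3$ there are more couplings per site than
degrees of freedom. The question of QLRO in three dimensions, left open in
Ref.~\cite{LLMPV}, is not settled here.

\end{document}
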